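\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\dv}{div}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\w{\omega}
\def\bw{\bar\omega}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\CFL{\mathcal{CFL}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\one{\mathbf{1}}
\def\bd{\mathbf{d}}
\def\bg{\mathbf{g}}
\def\bi{\mathbf{i}}
\def\bm{\mathbf{m}}
\def\bp{\mathbf{p}}
\def\br{\boldsymbol{\rho}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
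\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[A graded genus formula for weighted plane curves]
{Counting functions on surface singularities and a graded genus formula for weighted plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Hilbert function of a reduced curve in a weighted projective plane from both sides, in every degree, by a counting function built from its singular points. The two bounds coincide for simply connected curves. For any curve they coincide in large degree, and the mean value of the resulting identity is the genus formula of Cogolludo-Agust\'in, Mart\'in-Morales and Ortigas-Galindo. The main inequality holds on every normal projective surface with the Betti numbers of $\PP^2$, with no condition on the singularities of the curve or of the surface. As an application, the total Milnor number of a curve in the smooth locus of a weighted projective plane is bounded in terms of the Frobenius number of the weights.
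\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the restrictions that the degree of a curve imposes on its singular points when the ambient complex surface is itself singular. The model case is the weighted projective plane $\PP^2_\w$ with pairwise coprime weights $\w=(\w_0,\w_1,\w_2)$. Write $\bw=\w_0\w_1\w_2$ and $|\w|=\w_0+\w_1+\w_2$. For an irreducible curve $C\subset\PP^2_\w$ of degree $d$ and geometric genus $g$, the main theorem of \cite{CMO1} reads
\begin{equation}\label{eq-genus}
g=g_{d,\w}-\sum_P\delta_P^\w,\qquad g_{d,\w}=\frac{d(d-|\w|)}{2\bw}+1,
\end{equation}
where $\delta_P^\w$ is an orbifold version of the $\delta$-invariant. It was later complemented by a numerical adjunction formula \cite{CMO2}. Both fit into Blache's Riemann--Roch theory for normal surfaces \cite{Bla}, whose correction terms were computed for rational singularities in \cite{CLMN}. These results are identities between Euler characteristics, so they see a singular point only through numbers of $\delta$ type. We have two aims: to replace \eqref{eq-genus} by a statement in each degree, involving the whole valuation filtration at each point, and to prove it for all reduced curves on a wide class of normal surfaces.

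In the classical plane such refinements are known. If $C\subset\PP^2$ is rational and cuspidal, and $R$ is the infimal convolution of the counting functions of its semigroups, then
\begin{equation}\label{eq-BL}
R(kd+1)=\frac{(k+1)(k+2)}2,\qquad 0\le k\le d-2.
\end{equation}
The inequality $\geq$ comes from B\'ezout's theorem \cite{FLMN}. The equality was proved by Borodzik and Livingston \cite{BL} with Heegaard Floer homology. There are versions for cuspidal curves of any genus \cite{BHL,BCG}, for curves which also have double points \cite{BLZ1}, and for some other smooth surfaces \cite{BM,Bor}.

One may ask what becomes of \eqref{eq-BL} on $\PP^2_\w$, where the curve can pass through singular points of the surface and $\cO(k)$ is not locally free. In \S\ref{sec-local} we attach a counting function $R_k$ to the germs of $C$ and $\cO(k)$ at the singular points. Let $H_C$ be the Hilbert function of $C$, let $r_P$ be the number of branches at $P$, and put $\rho=\sum_P(r_P-1)$. Theorem~\ref{thm-main} gives, for every $k\in\ZZ$,
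\begin{equation}\label{eq-intro}
\begin{split}
\max_{0\le p\le g+\rho}\Big\{R_k\Big(\frac{kd}{\bw}+1-2g-\rho+2p\Big)-p\Big\}
&\le H_C(k)\\
&\le\min_{0\le i\le g}\Big\{R_k\Big(\frac{kd}{\bw}+1-2i\Big)+i\Big\},
\end{split}
\end{equation}
together with its analogue for reducible curves. For $k\gg0$ the two ends agree, and \eqref{eq-genus} is the mean over $k$ of that identity (Corollary~\ref{cor-genus}). For a rational cuspidal curve one gets $H_C(k)=R_k(kd/\bw+1)$ for all $k$. The difficult half of \eqref{eq-intro} is the left one. It follows from Theorem~\ref{thm-lower}, which holds on every normal projective surface with the Betti numbers of $\PP^2$, even if its singularities are not rational.

The weighted case has a feature that $\PP^2$ lacks: $H_C$ can vanish in positive degrees. Let $F_\w$ be the largest integer outside $\NN\w_0+\NN\w_1+\NN\w_2$, where $0\in\NN$. By Theorem~\ref{thm-frob}, the Milnor numbers of a reduced curve in the smooth locus of $\PP^2_\w$ satisfy
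\[
\sum_P\mu_P\le\frac{d(d-|\w|-F_\w)}{\bw}+1 .
\]
This is attained in every possible degree when one weight lies in the semigroup generated by the other two. If no weight equals $1$, it forces the first Betti number of such a curve to grow at least linearly with $d$. In particular, the smooth locus then contains no rational cuspidal curve.

As in \cite{BL}, the proof uses the exterior of the singular points with the orientation opposite to the complex one. The link between Hilbert functions of germs and link Floer homology goes back to \cite{GN}. Our tools are Zemke's cobordism maps \cite{Z1,Z2} and the lattice complex of Borodzik, Liu and Zemke \cite{BLZ2}, both recalled in \S\ref{sec-prelim}. We do not claim that the dependence on $\rho$ in \eqref{eq-intro} is optimal for each singularity type. For double points in $\PP^2$ the bound of \cite{BLZ1} uses finer local information, and it is not recovered here.

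\section{Preliminaries}\label{sec-prelim}

The topological Euler characteristic is denoted by $e$, and that of a coherent sheaf by $\chi$. For a vector, $|\cdot|$ is the sum of its entries. Vectors are compared entry by entry.

\subsection{Definite surfaces}
Let $X$ be a normal projective surface and $\pi:\tilde X\to X$ a resolution with simple normal crossings. Weil divisors are intersected in Mumford's sense: $\pi^*D$ is the $\QQ$-divisor over $D$ orthogonal to the exceptional curves. For a curve branch $\gamma\not\subset D$ at $P$, with strict transform $\tilde\gamma$, one sets $(D\cdot\gamma)_P=\pi^*D\cdot\tilde\gamma$.

\begin{dfn}
The surface $X$ is \emph{definite} if the links of its singular points are rational homology spheres and the intersection form on $H^2(X;\QQ)$ is positive definite.
\end{dfn}

In this case the exceptional divisor is a forest of rational curves, and its orthogonal complement in $H^2(\tilde X;\mathbb R)$ is $H^2(X;\mathbb R)$. By the Hodge index theorem, every curve on $X$ is numerically a positive multiple of a fixed ample class. Hence all curves on $X$ are connected. Also $b_1(\tilde X)=0$, since a holomorphic $1$-form $\alpha\ne0$ would give a nonzero isotropic class $\sqrt{-1}\,\alpha\wedge\bar\alpha$ in that complement.

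\begin{exam}
Any normal projective surface with the Betti numbers of $\PP^2$ is definite. Indeed, with rational coefficients $H^3(X)\to H^3(\tilde X)$ is onto, so $H^1(\tilde X)=0$. The space $H^2(X)$ is spanned by an ample class, so it injects into $H^2(\tilde X)$. The exact sequence $H^1(\tilde X)\to H^1(E)\to H^2(X)\to H^2(\tilde X)$ then gives $H^1(E)=0$ for the exceptional divisor $E$.

This includes $\PP^2_\w$. There $\cO(k)$ is the sheaf of a Weil divisor of degree $k$, the canonical divisor has degree $-|\w|$, and divisors of degrees $k$ and $d$ have intersection number $kd/\bw$. Let $h_\w(k)$ be the number of monomials of degree $k$. By \cite{Dol}, $H^1(\cO(k))=0$ for all $k$, and $\chi(\cO(k))=h_\w(k)$ for $k>-|\w|$.
\end{exam}

\subsection{Link Floer complexes}
Let $L$ be an oriented link with $r$ components $K$ in a rational homology sphere $Y$. Each component carries one basepoint of type $w$ and one of type $z$. Put $\FF=\ZZ/2$ and $\cR=\FF[U_K,V_K]_{K\subset L}$. For a spin$^c$ structure $\ft$ on $Y$, the complex $\CFL(Y,L,\ft)$ of \cite{OS2,Z1} is free and finitely generated over $\cR$. It has a degree $(\gr,(A_K)_K)\in\QQ\times\QQ^r$. Here $\gr$ is the Maslov grading $\gr_{\mathbf w}$, normalized so that the top generator for an unlink in $S^3$ has grading $0$. The variable $U_K$ lowers $\gr$ by $2$ and $A_K$ by $1$, while $V_K$ raises $A_K$ by $1$.

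To \emph{localize} will mean to invert all variables. By the computation of $HF^\infty$ of a rational homology sphere with several basepoints \cite{OS2}, the localized homology of $\CFL(Y,L,\ft)$ is a shift of
\[
\cT=\FF[U_K^{\pm1},V_K^{\pm1}]/(U_KV_K-U_{K'}V_{K'})=\FF[\mathbf U^{\pm1},V_K^{\pm1}],\qquad \mathbf U=U_KV_K .
\]
This ring has exactly one monomial in each degree of $2\ZZ\times\ZZ^r$.

A \emph{decorated cobordism} $(W,\Sigma)$ is an oriented link cobordism whose surface is divided by arcs into two parts $\Sigma^w$ and $\Sigma^z$, containing the basepoints of the respective types. Given a spin$^c$ structure $\fs$ on $W$, it induces a chain map $F_{W,\Sigma,\fs}$, once the variables of basepoints lying on the same piece are identified. These maps are compatible with further identifications of variables and with composition \cite[Theorems A and B]{Z1}. A manifold with connected boundary is regarded as a cobordism from the unknot in $S^3$ by deleting a ball centered on a dividing arc. Surfaces with boundary are viewed as classes in $H_2(W,\partial W;\QQ)=H_2(W;\QQ)$.

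\begin{thm}[\cite{Z1,Z2,HHSZ}]\label{thm-tqft}
Let $W$ be a connected negative definite cobordism between rational homology spheres, with $b_1(W)=0$. Suppose the outgoing link has $r$ components.
\begin{enumerate}
\item[(a)] The map $F_{W,\Sigma,\fs}$ changes $\gr$ by $\frac14(c_1(\fs)^2+b_2(W))+e(\Sigma^w)-r$.
\item[(b)] Let $\Sigma_j$ be the components of $\Sigma$, no two sharing a variable, and let $A_j$ be the sum of the $A_K$ with $K\subset\partial\Sigma_j$. Assume either that the ends of $W$ are integral homology spheres, or that $\Sigma$ consists of annuli joining the ends, each divided by two longitudinal arcs. Then $F_{W,\Sigma,\fs}$ changes $A_j$ by
\[
\tfrac12\big(\langle c_1(\fs),\Sigma_j\rangle-\Sigma\cdot\Sigma_j\big)+\tfrac12\big(e(\Sigma_j^w)-e(\Sigma_j^z)\big).
\]
\item[(c)] Assume that $\Sigma$ goes from the unknot in $S^3$ to a null-homologous knot, and is divided into two connected pieces by two arcs joining its ends. Then $F_{W,\Sigma,\fs}$ is nonzero on localized homology.
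\end{enumerate}
\end{thm}

Parts (a) and (b) are \cite[Theorems 1.4 and 2.14]{Z2} and \cite[Proposition 3.1]{HHSZ}, in our normalization. Part (c) is stated in \cite[Theorem 1.7]{Z2} when the outgoing end is $S^3$, and the general case follows from the same ingredients. Setting $V=1$ gives the graph cobordism map of $\Sigma^w$ \cite[Theorem C]{Z1}. By \cite[\S9]{Z2}, this is the Ozsv\'ath--Szab\'o map $F_{W,\fs}$ twisted by $\prod_i(U+a_i\wedge b_i)$, where $a_i,b_i$ is a symplectic basis of $H_1(\Sigma^w)$. Since $b_1(W)=0$, it equals $U^{g(\Sigma^w)}F_{W,\fs}$. Finally, $F_{W,\fs}$ is an isomorphism on $HF^\infty$ \cite[proof of Theorem 9.6]{OS1}.

\subsection{Plumbed links}\label{sec-plumbed}
Let $\Gamma$ be a tree whose vertices are either weighted by integers or marked as \emph{arrows}, no two arrows being adjacent. It describes a link in $S^3$, with an unknot for each vertex and a positive clasp for each edge. Attach $2$-handles to $B^4$ along the weighted unknots to obtain a manifold $N$, which we assume negative definite. The arrows form a link $L$ in $Y=\partial N$. It bounds a union $\Delta$ of disjoint standard disks $\Delta_K\subset B^4$.

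Let $\Char(\ft)$ be the set of Chern classes of the spin$^c$ structures on $N$ extending $\ft$. It is a coset of $2H_2(N)$ in $H^2(N)$. For $c\in\Char(\ft)$ put
\begin{equation}\label{eq-degc}
\deg c=\left(\frac{c^2+b_2(N)}4,\ \Big(\frac{\langle c,\Delta_K\rangle-\Delta\cdot\Delta_K}2\Big)_K\right).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1 and \S4]{BLZ2}}]\label{thm-lattice}
As a graded differential $\cR$-module, $\bigoplus_\ft\CFL(Y,L,\ft)$ is quasi-isomorphic to the link lattice complex $\LL=\bigoplus_\ft\bigoplus_{q\ge0}\LL_q(\ft)$. The latter has a homogeneous basis over $\FF$ with the following properties.
\begin{enumerate}
\item[(i)] Each variable sends basis elements of $\LL_q(\ft)$ to basis elements of $\LL_q(\ft)$.
\item[(ii)] The differential maps $\LL_q(\ft)$ to $\LL_{q-1}(\ft)$. The boundary of a basis element of $\LL_1(\ft)$ is a sum of two basis elements.
\item[(iii)] The degrees occurring in $\LL_0(\ft)$ are exactly the sums of some $\deg c$, with $c\in\Char(\ft)$, and the degree of a monomial of $\cR$.
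\end{enumerate}
\end{thm}

In the notation of \cite{BLZ2}, the basis consists of the elements $U^a[K,E]$, and $q=|E|-r$. For $q=0$, put $t_v=\frac12(K(v)+v^2)$ for each arrow $v$. The degree of $U^a[K,E]$ is then $\deg c+(-2a+2\sum_v\min(0,t_v),(t_v)_v)$, where $c=\pm K|_N$ according to orientation conventions. The result is stated there as a graded $A_\infty$-equivalence of completed complexes. Since $N$ is negative definite, each degree is finite-dimensional, and the form above follows by taking the sum of the homogeneous parts.

\section{Counting functions on normal surface singularities}\label{sec-local}

In this section $X$ is any normal projective surface, $C=C_1\cup\dots\cup C_s$ is a reduced curve, and $D$ is a Weil divisor. Let $\bg=(g_j)_j$ be the vector of geometric genera of the irreducible components, and put $\bd_D=(D\cdot C_j)_j$. Fix a finite set $S\subset C$ which contains $\Sing C$ and $C\cap\Sing X$ and meets every $C_j$. The letter $\gamma$ runs over the branches of $C$ at points of $S$.

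\subsection{Definition and first properties}
For a branch $\gamma$ at $P$ and $f\in\cO_X(D)_P$ set
\[
\nu_\gamma(f)=\big((\dv f+D)\cdot\gamma\big)_P\in\QQ_{\ge0}\cup\{\infty\},\qquad
\lambda_\gamma=\lambda_\gamma(D)=\min_f\nu_\gamma(f).
\]
The difference of two finite values $\nu_\gamma(f)$ and $\nu_\gamma(f')$ is the order of $f/f'$ on $\gamma$. So all finite values lie in $\lambda_\gamma+\ZZ$. At a cyclic quotient point of order $n$, the germ $f$ is a semi-invariant function on $\CC^2$, and $n\nu_\gamma(f)$ is its intersection multiplicity with the preimage of $\gamma$.

\begin{dfn}
For $v=(v_\gamma)$ with $v_\gamma\in\lambda_\gamma+\ZZ$, the \emph{local Hilbert function} is
\[
h_P(v)=\dim_\CC\ \cO_X(D)_P\big/\{f:\nu_\gamma(f)\ge v_\gamma\text{ for all $\gamma$ at $P$}\}.
\]
The \emph{counting function} of $(C,D)$ is defined for $\bm\in\bd_D+\ZZ^s$ by
\[
R_D(\bm)=\min\Big\{\sum_{P\in S}h_P(v)\ :\ \sum_{\gamma\subset C_j}v_\gamma=m_j\text{ for all }j\Big\}.
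\]
On $\PP^2_\w$ we write $R_k$ when $D$ has degree $k$.
\end{dfn}

Thus $R_k$ depends only on local data, and on $k$ only modulo $\bw$. If $S$ is a single unibranch point, then $R_D(m)$ is the number of values of $\nu_\gamma$ smaller than $m$.

The sheaf $\cM=\cO_C(D):=\cO_X(D)/\cO_X(D-C)$ is torsion free of rank one on $C$. Its pull-back to the normalization $\bar C$, modulo torsion, is a line bundle $\bar\cM$. We identify sheaves on $\bar C$ with their direct images, so that $\cM\subset\bar\cM$. As a section of $\bar\cM$, a germ $f$ vanishes to order $\nu_\gamma(f)-\lambda_\gamma$ at the point $\gamma\in\bar C$. Adding up the orders of a rational section gives
\begin{equation}\label{eq-degM}
\deg\bar\cM|_{\bar C_j}=D\cdot C_j-\sum_{\gamma\subset C_j}\lambda_\gamma\le D\cdot C_j.
\end{equation}
In particular, the minimum defining $R_D(\bm)$ is taken over a nonempty set. For $v$ in this set, the line bundle $\cL_v=\bar\cM\big(-\sum(v_\gamma-\lambda_\gamma)\gamma\big)$ has multidegree $\bd_D-\bm$, and
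\begin{equation}\label{eq-length}
h_P(v)=\dim(\cM/\cM\cap\cL_v)_P .
\end{equation}
Put $\delta_P(D)=\dim(\bar\cM/\cM)_P+\sum_{\gamma\text{ at }P}\lambda_\gamma$.

\begin{lemma}\label{lem-R}
\begin{enumerate}
\item Raising one entry of $\bm$ by $1$ raises $R_D(\bm)$ by $0$ or $1$.
\item The function $R_D$ does not depend on $S$.
\item If all entries of $\bm$ are large, then $R_D(\bm)=|\bm|-\sum_P\delta_P(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-length}, each $h_P$ has the property in (1), and it passes to the minimum. Adding a point to $S$ replaces $R_D$ by its infimal convolution with $\max(v,0)$ in one variable. By (1), this changes nothing. Finally, \eqref{eq-length} gives
\[
h_P(v)=\sum_{\gamma\text{ at }P}v_\gamma-\delta_P(D)+\dim(\cL_v/\cM\cap\cL_v)_P,
\]
and the last term vanishes for large $v$. This proves (3).
\end{proof}

\subsection{The invariant $\delta^\w$ as a mean value}
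Let $(X,P)$ be the quotient of $\CC^2$ by a cyclic group of order $n$ acting freely off the origin, and let $C'\subset\CC^2$ be the preimage of $C$. By \cite[\S4.2]{CMO1},
\begin{equation}\label{eq-deltaw}
\delta^\w_P=\frac{\delta(C')}n+\frac12\Big(r_P-\frac{r(C')}n\Big),
\end{equation}
where $r(C')$ is the number of branches of $C'$.

\begin{prop}\label{prop-mean}
The number $\delta_P^\w$ is the mean of $\delta_P(D)$ over the $n$ local divisor classes $D$.
\end{prop}

\begin{proof}
Let $\cO$ be the local ring of $C'$ and $\bar\cO$ its normalization. The modules $\cO_C(D)_P$ are the eigenspaces $\cO_D$ of $\cO$. Over $\gamma$ there lie $n/n_\gamma$ branches of $C'$, where $n_\gamma$ is the order of their stabilizer. This stabilizer acts faithfully on a local parameter $t$, and $\nu_\gamma=\operatorname{ord}_t/n_\gamma$. Hence the eigenspace $\bar\cO_D$ is the stalk of $\cL_v$, where $v_\gamma$ is the fractional part $\{\lambda_\gamma\}$. It follows that
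\[
\delta_P(D)=\dim\bar\cO_D/\cO_D+\sum_{\gamma\text{ at }P}\{\lambda_\gamma(D)\}.
\]
As $D$ varies, $\{\lambda_\gamma(D)\}$ takes the values $0,1/n_\gamma,\dots,1-1/n_\gamma$ equally often. So the mean is $\delta(C')/n+\frac12\sum_\gamma(1-1/n_\gamma)$, which is \eqref{eq-deltaw}.
\end{proof}

\subsection{The upper bound}
The next result is the B\'ezout argument of \cite{FLMN} combined with Clifford's theorem.

\begin{prop}\label{prop-upper}
For every integer vector $0\le\bi\le\bg$,
\[
h^0(\cO_C(D))\le R_D(\bd_D+\one-2\bi)+|\bi|.
\]
\end{prop}

\begin{proof}
Choose $v$ attaining the minimum. By \eqref{eq-length}, $h^0(\cM)\le\sum_Ph_P(v)+h^0(\cL_v)$. On $\bar C_j$ the bundle $\cL_v$ has degree $2i_j-1$. It has at most $i_j$ independent sections there, by Clifford's theorem if it is special and by Riemann--Roch otherwise.
\end{proof}

\section{Surfaces bounded by plumbed links}\label{sec-floer}

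Let $(N,\Delta)$, with boundary $(Y,L)$, be as in \S\ref{sec-plumbed}. Let $(Z,\Sigma)$ be another oriented pair with boundary $(Y,L)$, where $Z$ is a compact connected negative definite $4$-manifold with $b_1(Z)=0$. Suppose the components $\Sigma_1,\dots,\Sigma_s$ of the embedded surface $\Sigma$ have genus $g_j$ and $1+\rho_j\geq 1$ boundary circles. Let $\Delta_j$ be the union of the disks $\Delta_K$ bounded by $\partial\Sigma_j$. Fix a spin$^c$ structure $\fs$ on $Z$ and integers $p_j,q_j\ge0$ with $p_j+q_j=g_j+\rho_j$. This section proves the following comparison between the two fillings.

\begin{prop}\label{prop-compare}
There exist $c\in\Char(\fs|_Y)$ and $\alpha,\beta\in\NN^s$ such that, for all $j$,
\begin{align}
\frac{c^2+b_2(N)}4-2|\alpha|&=\frac{c_1(\fs)^2+b_2(Z)}4-2|\bp|,\label{eq-gr}\\
\frac{\langle c,\Delta_j\rangle-\Delta\cdot\Delta_j}2+\beta_j-\alpha_j
&=\frac{\langle c_1(\fs),\Sigma_j\rangle-\Sigma\cdot\Sigma_j}2+q_j-p_j .\label{eq-A}
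\end{align}
\end{prop}

\begin{lemma}\label{lem-cycle}
There are an ideal $I\subset\cR$ and a cycle $x\in\CFL(Y,L,\fs|_Y)/I$ such that:
\begin{enumerate}
\item $I$ is generated by $\sum\rho_j$ elements, homogeneous for $\gr$ and all $A_j$, which form a regular sequence on $\cR$ and on $\cT$;
\item $\gr(x)$ and $A_j(x)$ are the right-hand sides of \eqref{eq-gr} and \eqref{eq-A};
\item $x$ is nonzero in localized homology.
\end{enumerate}
\end{lemma}

\begin{proof}
We first decorate $\Sigma$. Write $p_j=g_j'+a_j$ with $0\le g_j'\le g_j$ and $0\le a_j\le\rho_j$, and pick a circle $K_j\subset\partial\Sigma_j$. Cut $\Sigma_j$ along a separating arc with both ends on $K_j$, so that the $w$ side has genus $g_j'$ and contains $a_j$ of the other circles. Along each circle $K\ne K_j$ cut off a small half-disk, of type opposite to the side containing $K$. Then
\begin{equation}\label{eq-euler}
e(\Sigma_j^w)=1+\rho_j-2p_j,\qquad e(\Sigma_j^z)=1+\rho_j-2q_j.
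\end{equation}
The required identifications of variables generate an ideal $I$. It has one generator for each $K\ne K_j$ in $\partial\Sigma_j$, namely $U_K-U_{K_j}$ or $V_K-V_{K_j}$, according to the side of $K$. In $\cT$ either one is a unit times $V_K-V_{K_j}$. This gives (1).

Next we pass to an integral homology sphere. The lattice $\Lambda=H_2(N)$ embeds primitively in a negative definite unimodular lattice. For instance, take an integral quaternion $\theta$ of norm $-1$ modulo $\det\Lambda$, and the lattice
\[
\{(y,y')\in(\Lambda^*)^4\oplus(\Lambda^*)^4:\ y'-\theta y\in\Lambda^4\},
\]
in which $0\oplus\Lambda^4$ is primitive. Extend a basis of $\Lambda$ to a basis of the larger lattice, and realize its Gram matrix by attaching further $2$-handles to $N$, away from $L$. They form a negative definite cobordism $W$, with $b_1(W)=0$, from $Y$ to an integral homology sphere $Y'$. The structure $\fs$ extends over $Z'=Z\cup W$. Extend $\Sigma$ by product annuli to $\Sigma'\subset Z'$.

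Let $x_0$ be the cycle defined by $(Z,\Sigma,\fs)$. Its image $x'$ under the map of $W$ is, up to a boundary, the cycle defined by $(Z',\Sigma')$. We claim that $x'$ is nonzero in localized homology. Each circle of $\partial\Sigma'$ carries both ends of one dividing arc: a point where one passes from $w$ to $z$, and a point where one passes back. Order the $r$ circles. In a collar of $Y'$, join the first point of each circle to the second point of the next one by an oriented band whose core is a dividing arc. The new surface is connected, has one boundary circle, and is divided by a single arc. By Theorem~\ref{thm-tqft}(c), its cycle is nonzero in localized homology. That cycle is obtained from $x'$ by identifying variables and applying the map of the bands, so the claim holds.

By Theorem~\ref{thm-tqft}(a,b), both $x'$ and the map of $W$ are homogeneous for $\gr$ and the $A_j$. The formulas given there are additive over the orthogonal decomposition $H_2(Z';\QQ)=H_2(Z;\QQ)\oplus H_2(W;\QQ)$. So, by \eqref{eq-euler}, the homogeneous component $x$ of $x_0$ in the degree prescribed in (2) is mapped to the class of $x'$. It therefore satisfies (3).
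\end{proof}

For fixed $\ft$, the degrees \eqref{eq-degc} lie in one coset of $2\ZZ\times\ZZ^r$. Shift $\cT$ so that it is supported on this coset. Let $M_\ft$ be its $\cR$-submodule generated by the monomials of degree $\deg c$, $c\in\Char(\ft)$. We give $M_\ft$ the zero differential.

\begin{lemma}\label{lem-aug}
In the derived category of graded differential $\cR$-modules there is a morphism $\CFL(Y,L,\ft)\to M_\ft$ of degree zero which becomes an isomorphism after localization.
\end{lemma}

\begin{proof}
Define $\varepsilon:\LL\to\bigoplus_\ft M_\ft$ to be zero for $q>0$, and to send a basis element of $\LL_0(\ft)$ to the monomial of $M_\ft$ of the same degree. By Theorem~\ref{thm-lattice}, this is an $\cR$-linear chain map, and it is onto in homology. On localized homology it is a surjection between free $\cT$-modules of the same finite rank, hence an isomorphism.

Let $M_\ft'$ be the image of the homology of $\CFL(Y,L,\ft)$ in its localization. We have shown that $\varepsilon$ identifies $\bigoplus M_\ft'$ with $\bigoplus M_\ft$. Restricting and projecting, it gives morphisms $\CFL(Y,L,\ft)\to M_\ft'$ which induce the natural maps in homology. It remains to match the summands. Apply Lemma~\ref{lem-cycle} to the pair $(N,\Delta)$ itself, for which $I=0$. It shows that $M_\ft'$ is nonzero in degree $\deg c$ for each $c\in\Char(\ft)$. Since $M_\ft'$ lies in a shift of $\cT$, it contains a copy of $M_\ft$. Comparing the dimensions of the two direct sums in each degree gives $M_\ft'\cong M_\ft$.
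\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-compare}]
Put $\ft=\fs|_Y$, take $I$ and $x$ from Lemma~\ref{lem-cycle}, and let $\mathbb K$ be the Koszul complex on the generators of $I$. Tensoring with $\mathbb K$ is an iterated mapping cone, so it preserves quasi-isomorphisms. Since $\CFL=\CFL(Y,L,\ft)$ is free, Lemma~\ref{lem-aug} gives maps
\[
H_*(\CFL/I)\cong H_*(\CFL\otimes\mathbb K)\longrightarrow H_*(M_\ft\otimes\mathbb K)\longrightarrow M_\ft/IM_\ft
\]
which preserve $\gr$ and the $A_j$. The last one is the projection onto Koszul degree zero. Both arrows become isomorphisms after localization, the second because the generators of $I$ are regular on $\cT$. Hence the image of $x$ is nonzero, and $M_\ft$ contains a monomial with the same $\gr$ and $A_j$ as $x$.

This monomial is the product of the generator attached to some $c$ and a monomial of $\cR$. Let $\alpha_j$ and $\beta_j$ be the total exponents of the $U_K$ and of the $V_K$, $K\subset\partial\Sigma_j$, in the latter. Equality of degrees is \eqref{eq-gr} and \eqref{eq-A}.
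\end{proof}

\section{A graded genus formula}\label{sec-main}

From now on $X$ is definite, and we keep the notation of \S\ref{sec-local}. Consider the graph whose vertices are the points of $S$ and the components $C_j$, with one edge for each branch $\gamma$. It is connected. Choose any spanning tree $T$, let $\rho_j$ be the number of branches of $C_j$ not in $T$, and put $\br=(\rho_j)_j$. Then
\begin{equation}\label{eq-b1}
b_1(C)=2|\bg|+|\br|,\qquad e(C)=1+s-b_1(C).
\end{equation}
For irreducible $C$, the vector $\br$ is the number $\sum_P(r_P-1)$.

\begin{thm}\label{thm-lower}
Let $C$ be a reduced curve and $D$ a Weil divisor on a definite surface $X$. For every integer vector $0\le\bp\le\bg+\br$,
\[
R_D(\bd_D+\one-2\bg-\br+2\bp)-|\bp|\le\chi(\cO_X(D)).
\]
\end{thm}

\begin{proof}
Put $\bm=\bd_D+\one-2\bg-\br+2\bp$ and $q_j=g_j+\rho_j-p_j$.

We may assume that $\Sing X\subset C$. Otherwise add an irreducible curve $C_0\not\subset C$ through $\Sing X$, and enlarge $S$. Extend $T$ first by the single branch of $C$ at each new point of $S\cap C$, and then by branches of $C_0$. This leaves $\rho_1,\dots,\rho_s$ unchanged. Dropping the conditions on the branches of $C_0$ can only lower each $h_P$. So the statement for $C\cup C_0$, with $p_0=0$, implies the statement for $C$.

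Let $\pi:\tilde X\to X$ be an embedded resolution of $C$ which is an isomorphism exactly over $X\setminus S$. The strict transforms $\tilde C_j$ are smooth and disjoint. A plumbed neighborhood $N_P$ of $\pi^{-1}(P)$ meets $\tilde C$ in one fiber disk for each branch at $P$. On each $\tilde C_j$, join the disks of the branches belonging to $T$ in a chain by disjoint arcs. Let $N$ be the union of the $N_P$ and of thin neighborhoods of these arcs. Since $T$ is a spanning tree, $N$ is the boundary connected sum of the $N_P$, and $\Delta_j=\tilde C_j\cap N$ consists of $1+\rho_j$ disks.

The pair $(N,\tilde C\cap N)$ is of the kind described in \S\ref{sec-plumbed}. Its tree is obtained from the resolution graphs by adding, for each $j$, one arrow adjacent to the exceptional curves met by the branches of $C_j$ in $T$, and also one arrow of valency one for each branch not in $T$. Let $Z$ be the closure of $\tilde X\setminus N$ and $\Sigma_j=\tilde C_j\cap Z$, both with the orientation opposite to the complex one. Since $X$ is definite, $Z$ is negative definite and $b_1(Z)=0$. The surface $\Sigma_j$ has genus $g_j$ and $1+\rho_j$ boundary circles.

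Let $\tilde D_0$ be the strict transform of $D$. Twist the canonical spin$^c$ structure of $\tilde X$ by $\tilde D_0$, so that its Chern class is $2\tilde D_0-K_{\tilde X}$, and let $\fs$ be its restriction to $Z$. Take $c,\alpha,\beta$ from Proposition~\ref{prop-compare}. The class $c$ differs from $(2\tilde D_0-K_{\tilde X})|_N$ by twice an integral exceptional divisor. Adding that divisor to $\tilde D_0$, we get a divisor $\tilde D$ with $\pi_*\tilde D=D$ such that $\tilde c=2\tilde D-K_{\tilde X}$ restricts to $c$ on $N$ and to $c_1(\fs)$ on $Z$.

The signature of $\tilde X$ is $\sigma=b_2(Z)-b_2(N)=K_{\tilde X}^2-8\chi(\cO_{\tilde X})$. Riemann--Roch and adjunction therefore give
\begin{align*}
8\chi(\cO_{\tilde X}(\tilde D))&=\tilde c^{\,2}-\sigma=\big(c^2+b_2(N)\big)-\big(c_1(\fs)^2+b_2(Z)\big),\\
2(\tilde D\cdot\tilde C_j+1-g_j)&=(\tilde c-\tilde C)\cdot\tilde C_j\\
&=\big(\langle c,\Delta_j\rangle-\Delta\cdot\Delta_j\big)-\big(\langle c_1(\fs),\Sigma_j\rangle-\Sigma\cdot\Sigma_j\big).
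\end{align*}
So \eqref{eq-gr} and \eqref{eq-A} become
\begin{equation}\label{eq-Dtilde}
\chi(\cO_{\tilde X}(\tilde D))=|\alpha|-|\bp|,\qquad
\tilde D\cdot\tilde C_j+1-g_j=\alpha_j-\beta_j+q_j-p_j .
\end{equation}

Now set $v_\gamma=(\pi^*D-\tilde D)\cdot\tilde\gamma$. For $f\in\cO_X(D)_P$ one has
\[
\nu_\gamma(f)=v_\gamma+(\dv_{\tilde X}f+\tilde D)\cdot\tilde\gamma .
\]
Hence $v_\gamma\in\lambda_\gamma+\ZZ$, and $\nu_\gamma\ge v_\gamma$ on the subsheaf $\mathcal F=\pi_*\cO_{\tilde X}(\tilde D)$ of $\cO_X(D)$. This subsheaf has finite colength, and $\chi(\mathcal F)\ge\chi(\cO_{\tilde X}(\tilde D))$, the difference being the length of $R^1\pi_*\cO_{\tilde X}(\tilde D)$. By \eqref{eq-Dtilde},
\begin{gather*}
\sum_Ph_P(v)\le\chi(\cO_X(D))-\chi(\mathcal F)\le\chi(\cO_X(D))-|\alpha|+|\bp|,\\
\sum_{\gamma\subset C_j}v_\gamma=D\cdot C_j-\tilde D\cdot\tilde C_j=m_j-\alpha_j+\beta_j.
\end{gather*}
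Lemma~\ref{lem-R}(1) now yields $R_D(\bm)\le R_D(\bm-\alpha+\beta)+|\alpha|\le\chi(\cO_X(D))+|\bp|$.
\end{proof}

We can now state the main result. On $\PP^2_\w$ its middle term is the Hilbert function $H_C(k)=h_\w(k)-h_\w(k-d)$.

\begin{thm}[Graded genus formula]\label{thm-main}
Let $C$ be a reduced curve on $X=\PP^2_\w$, or on any definite surface $X$ with $K_X\cdot C<0$. For every Weil divisor $D$,
\begin{align*}
\max_{0\le\bp\le\bg+\br}\big\{R_D(\bd_D+\one-2\bg-\br+2\bp)-|\bp|\big\}
&\le h^0(\cO_C(D))\\
&\le\min_{0\le\bi\le\bg}\big\{R_D(\bd_D+\one-2\bi)+|\bi|\big\}.
\end{align*}
In particular, if $C$ is simply connected, then $h^0(\cO_C(D))=R_D(\bd_D+\one)$. On an arbitrary definite surface the same holds whenever $h^0(\cO_X(D-C))=h^0(\cO_X(K_X-D))=0$.
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{prop-upper}. For the lower one, fix $\bp$ and define $\bm$ as in the previous proof. Note that $\bm\le\bd_D+\one-\bg+\bp$.

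If neither $D-C$ nor $K_X-D$ has a nonzero section, then
\[
\chi(\cO_X(D))\le h^0(\cO_X(D))\le h^0(\cO_C(D)),
\]
and Theorem~\ref{thm-lower} applies. In the two remaining cases we use that $K_X\cdot C_j<0$ for all $j$, and that effective divisors on $X$ are nef.

If $K_X-D$ has a nonzero section, then $D\cdot C_j<0$ for all $j$. By \eqref{eq-degM}, $\sum_{\gamma\subset C_j}\lambda_\gamma\ge D\cdot C_j+1$. Since $h_P(\lambda)=0$, we get $R_D(\bd_D+\one)=0$. Thus $R_D(\bm)\le|\bp|$ by Lemma~\ref{lem-R}(1).

If $D-C$ has a nonzero section, then $D'=K_X+C-D$ satisfies $D'\cdot C_j<0$ for all $j$. Put $\cM'=\cO_C(D')$ and let $\cK$ denote dualizing sheaves. Apply $\mathcal Hom(-,\cK_X)$ to the sequence
\[
0\to\cO_X(D'-C)\to\cO_X(D')\to\cM'\to0,
\]
whose first two terms are Cohen--Macaulay. This gives $\cM\cong\mathcal Hom(\cM',\cK_C)$. So $\cM$ contains $\mathcal Hom(\bar\cM',\cK_C)=\cK_{\bar C}\otimes(\bar\cM')^{-1}$. This line bundle on $\bar C$ agrees with $\cM$ off $S$, so it is some $\cL_v$. Its multidegree is at least $2\bg-\one$ by \eqref{eq-degM}. Increasing $v$, we find $\cL_v\subset\cM$ of multidegree $\bg-\one-\bp$. Therefore
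\[
R_D(\bm)\le R_D(\bd_D+\one-\bg+\bp)\le\chi(\cM)-\chi(\cL_v)\le h^0(\cM)+|\bp|.\qedhere
\]
\end{proof}

We do not know whether the restriction on $D$ can be removed when $K_X\cdot C\ge0$.

\begin{cor}\label{cor-genus}
Let $C\subset\PP^2_\w$ be reduced of degree $d$. For $k\gg0$ the two bounds of Theorem~\ref{thm-main} coincide, and
\begin{equation}\label{eq-stable}
H_C(k)-\frac{kd}{\bw}=\sum_j(1-g_j)-\sum_P\delta_P(\cO(k)).
\end{equation}
The mean of this identity over $k$ modulo $\bw$ is $1-g_{d,\w}=\sum_j(1-g_j)-\sum_P\delta_P^\w$. For irreducible $C$ this is \eqref{eq-genus}.
\end{cor}

\begin{proof}
Take $\bp=\bg+\br$ and $\bi=\bg$, and use Lemma~\ref{lem-R}(3). The mean of the right-hand side of \eqref{eq-stable} is given by Proposition~\ref{prop-mean}. The mean of the left-hand side is the coefficient of $1/t$ in
\[
\sum_kH_C(k)\exp(-kt)=\frac{1-\exp(-dt)}{\prod_i(1-\exp(-\w_it))}
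=\frac d{\bw t^2}+\frac{d(|\w|-d)}{2\bw t}+O(1).\qedhere
\]
\end{proof}

Small degrees give restrictions of a different kind.

\begin{cor}\label{cor-euler}
Let $C$ be a reduced curve on a definite surface, and let $m$ be the largest multiplicity of a point of $C$. For every Weil divisor $D$,
\[
e(C)+D\cdot C\le1+\sum_\gamma\lambda_\gamma(D)+m\,\chi(\cO_X(D)).
\]
\end{cor}

\begin{proof}
Theorem~\ref{thm-lower} with $\bp=0$, together with \eqref{eq-b1}, provides $v$ with $|v|=D\cdot C+e(C)-1$ and $\sum_Ph_P(v)\le\chi(\cO_X(D))$. A module of length $h=h_P(v)$ is killed by $\mathfrak m_P^h$. So $\nu_\gamma(y^hf)\ge v_\gamma$ for all $y\in\mathfrak m_P$ and $f\in\cO_X(D)_P$. Taking $y$ and $f$ general gives $\sum_{\gamma\text{ at }P}(v_\gamma-\lambda_\gamma)\le m\,h_P(v)$. Now add over $P$.
\end{proof}

For a rational cuspidal curve in $\PP^2$ and $D$ a line, this is the inequality $d<3m$ of Matsuoka and Sakai \cite{MS}. On $\PP^2_\w$ one can choose $D$ so that the multiplicity disappears.

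\begin{thm}\label{thm-frob}
Let $C$ be a reduced curve of degree $d$ in the smooth locus of $\PP^2_\w$, so that $\bw\mid d$. Then
\[
e(C)\le1-\frac{F_\w d}{\bw},\qquad\text{equivalently}\qquad
\sum_P\mu_P\le\frac{d(d-|\w|-F_\w)}{\bw}+1 .
\]
In particular, $b_1(C)\ge1+F_\w d/\bw$ if $C$ is irreducible. If $\w_2\in\NN\w_0+\NN\w_1$, the bound on $e(C)$ is attained for every positive multiple $d$ of $\bw$.
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor-euler} with $D$ of degree $F_\w\ge-1$. All $\lambda_\gamma$ vanish, and $\chi(\cO_X(D))=h_\w(F_\w)=0$. The two forms of the bound are equivalent because Corollary~\ref{cor-genus} and $\mu_P=2\delta_P-r_P+1$ give $e(C)=2-2g_{d,\w}+\sum\mu_P$.

Suppose $\w_2=a\w_0+b\w_1$ with $a,b\in\NN$, so that $F_\w=\w_0\w_1-\w_0-\w_1$. The curves defined by $f_1=X_0^{\w_1}-X_1^{\w_0}$ and $f_2=X_2-X_0^aX_1^b$ have intersection number $1$. Hence they meet only at $Q=[1:1:1]$, and transversally. Take $n$ general members of the pencil spanned by $f_1^{\w_2}$ and $f_2^{\w_0\w_1}$. Their union is reduced, has degree $n\bw$, and avoids the vertices. Its Milnor number at $Q$ is
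\[
(n\w_2-1)(n\w_0\w_1-1)=n(n\bw-|\w|-F_\w)+1.\qedhere
\]
\end{proof}

\begin{exam}
Let $\w=(2,3,5)$, so that $F_\w=1$. For an irreducible curve of degree $30$ avoiding the vertices, $g_{30,\w}=11$, and \eqref{eq-genus} allows $\sum\mu_P\le22$. Theorem~\ref{thm-frob} gives $\sum\mu_P\le20$. This is attained by $(X_0^3-X_1^2)^5=t(X_2-X_0X_1)^6$ for general $t$, a curve of genus $1$ with one cusp. In degree $30n$, every cuspidal curve avoiding the vertices has genus at least $(n+1)/2$.
\end{exam}

\begin{exam}
Let $C\subset\PP^2_{(1,1,2)}$ have odd degree $d$. Suppose it is smooth away from the vertex $[0:0:1]$, where its preimage in $\CC^2$ is a branch with semigroup $\langle3,q\rangle$, $q$ odd. By \eqref{eq-deltaw}, $\delta^\w=(2q-1)/4$, so $C$ is rational exactly when $2q-1=(d-2)^2$. In that case Theorem~\ref{thm-main} says
\[
\#\{a\in\langle3,q\rangle:\ a\le kd,\ a\equiv k \bmod 2\}=\Big\lfloor\frac{(k+2)^2}4\Big\rfloor,\qquad0\le k<d.
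\]
The pair $(d,q)=(9,25)$ is realized by $(X_0X_2-X_1^3)^3=X_0^8X_1$. For $(d,q)=(13,61)$ the two sides are
\[
\begin{array}{c|cccccccccc}
k&0&1&2&3&4&5&6&7&8&9\\\hline
\text{left}&1&2&5&7&9&12&17&21&25&30\\
\text{right}&1&2&4&6&9&12&16&20&25&30
\end{array}
\]
and they agree for the remaining $k$. These data satisfy the genus formula and the B\'ezout bound of Proposition~\ref{prop-upper}, but the column $k=2$ shows that no such curve exists.
\end{exam}

\begin{exam}
Definiteness cannot be dropped. Let $X$ be the blow-up of $\PP^2$ at a general point of a cuspidal cubic, with exceptional curve $E$, and let $C$ be the strict transform of the cubic. Then $C$ is simply connected and $K_X\cdot C<0$. Let $H$ be the pull-back of a line and $D=H-3E$. The line bundle $\cO_C(D)$ is nontrivial of degree $0$. Thus $h^0(\cO_C(D))=0$ and $\chi(\cO_X(D))=-3$, whereas $R_D(1)=1$.
\end{exam}

\end{document}
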